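\documentclass[11pt,a4paper]{article}
\usepackage{fullpage,amssymb,amsmath,tikz}

\newcommand{\vol}{\mathrm{volume}}
\newcommand{\Reals}{\mathbb{R}}
\newcommand{\Integers}{\mathbb{Z}}
\newcommand{\PP}{\mathcal{P}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{observation}{Observation}
\newenvironment{proof}{\par\noindent Proof:}{\hfill$\Box$\par\medskip}

\begin{document}

\title{Rectangular tilings and space-filling curves\\ with optimal Arrwwid number in every dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Arrwwid number of a recursive tiling or space-filling curve is the number of tiles or curve fragments needed, in the worst case, to cover a ball while losing only a constant factor in volume. The known tilings with rectangular blocks have Arrwwid numbers that are exponential in the dimension~$d$. This paper presents, for every $d \geq 2$, a recursive tiling with rectangular blocks that has Arrwwid number $d+1$, and a continuous space-filling curve based on it. We prove that no space-filling curve does better, whatever the shapes of its tiles and whether or not it is continuous. For cube-shaped queries our construction loses a factor $d^{(1+o(1))d}$ in volume, which is optimal up to the $o(1)$ term. If all blocks on the same level must be congruent, we still obtain an Arrwwid number that is polynomial in~$d$.
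\end{abstract}

\section{Introduction}

\subsection{The problem}
Suppose that points from a region $U \subset \Reals^d$ are kept on disk, and that we want to report those in a query ball~$Q$. A common approach is to divide $U$ into tiles, to divide these into smaller tiles recursively, and to store the contents of every tile contiguously. A query is answered by reading a few tiles that cover~$Q$. Each tile costs a seek, and the part of a tile outside $Q$ costs scanning time. We therefore want to cover $Q$ with few tiles, none of them much larger than~$Q$.

A hierarchy of regular cube grids is easy to work with, but a ball around a grid vertex requires $2^d$ tiles. Haverkort~\cite{Haverkort} found that $d+1$ tiles suffice if the tiles may have fractal boundaries. It is, however, hard to locate a point in such a tiling. With rectangular blocks, point location only takes comparisons of coordinates, but his best tiling of this kind needs $\frac34 \cdot 2^d$ tiles. This raises two questions. Can rectangular blocks be as good as fractals? And can we get below $d+1$ seeks by storing the tiles in a clever order, so that several of them can be read in one go?

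\subsection{The Arrwwid number}
We use the following measure, which Haverkort~\cite{Haverkort} based on the work of Asano et al.~\cite{Asano}.
\begin{quote}
The \emph{Arrwwid number} of a recursive tiling of $U$ is the least $a$ for which some constant $c$ has the following property: every ball $Q \subseteq U$ is contained in a union of at most $a$ tiles whose volumes sum to at most $c \cdot \vol(Q)$.
\end{quote}
When the tiles are also ordered, we speak of a \emph{space-filling curve}. Its Arrwwid number is defined in the same way, with \emph{fragments} of the curve (stretches of consecutive tiles) in the role of tiles. Precise definitions follow in Sections~\ref{sec:deftilings} and~\ref{sec:defcurves}.

The constant $c$ is the \emph{cover ratio}. Replacing balls by cubes changes $c$ but not~$a$. Whenever we give a value of $c$, it refers to queries with axis-parallel cubes. Throughout the paper we assume $d \geq 2$.

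\subsection{Related work}
Asano et al.~\cite{Asano} showed that three is the best Arrwwid number for curves that divide each square into four squares. Haverkort~\cite{Haverkort} considered arbitrary recursive tilings, for which the optimum is $d+1$. He found a rectangular tiling of the plane with Arrwwid number three, and lifted it to a tiling with Arrwwid number $\frac34 \cdot 2^d$ in $d$ dimensions. (Products of his planar tiling give $3^{d/2}$ for even $d$, which is still exponential.) He asked whether a rectangular tiling in three dimensions can have Arrwwid number four or five. For curves he proved the lower bound $d+1$ in two cases: for $d=2$ when the tiles are topological disks, and for $d=3$ when they are convex. He left it open whether these conditions can be removed.

Much is known about partitions at a single scale. Vander Woude et al.~\cite{Rounding} study partitions of $\Reals^d$ into unit cubes in which every cube of side $\Theta(1/d)$ meets at most $d+1$ parts. They also show that this query size is optimal up to a logarithmic factor~\cite{Rounding2}, by an argument that we adapt in Section~\ref{sec:ratio}. Their partitions do not come with a recursive subdivision. Gao and Jackson~\cite{GaoJackson} describe the local structure of partitions into boxes in which at most $d+1$ boxes meet in any point. They show that such partitions are quite rigid when $d \geq 3$: a finite set of disjoint boxes cannot always be completed to one.

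It is classical that a continuous curve that fills a $d$-dimensional region visits some point at least $d+1$ times; this goes back to Lebesgue~\cite{Lebesgue} and Hurewicz~\cite{Hurewicz}. For continuous curves, the lower bound in this paper is essentially a consequence of that fact. The curves of~\cite{Haverkort} may jump, however, and jumps need a separate argument. Humke et al.~\cite{Humke} construct continuous curves that visit no point more than $d+1$ times. Such a bound concerns single points and does not by itself bound the Arrwwid number, which concerns balls of all sizes.

\subsection{Results}
This paper answers both of Haverkort's questions, in every dimension. There is a rectangular recursive tiling with Arrwwid number $d+1$ (Theorem~\ref{th:main}); in three dimensions this lowers the bound from six to four. The tiling can be ordered to give a continuous space-filling curve (Theorem~\ref{th:curve}). Every space-filling curve has Arrwwid number at least $d+1$, without any condition on the shapes of its tiles (Theorem~\ref{th:lb}).

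The cover ratio of our tiling is $(O(d\log d))^d$, whereas any curve that covers queries with $d+1$ fragments has cover ratio $(\Omega(d/\log d))^d$ (Theorem~\ref{th:ratio}). So the best possible cover ratio with $d+1$ tiles or fragments is $d^{(1+o(1))d}$.

The optimal tiling uses blocks of several shapes, whereas in Haverkort's rectangular tilings all blocks on the same level are congruent. Under that restriction we reduce the Arrwwid number from exponential to $O(d^5\log^2 d)$ (Theorem~\ref{th:uniform}). We do not know whether $d+1$ can be reached with congruent blocks when $d \geq 3$.

\section{Rectangular tilings}

\subsection{Defining recursive tilings}\label{sec:deftilings}
As in~\cite{Haverkort}, a \emph{recursive tiling} of $U$ is given by finitely many \emph{rules}. A rule divides a shape into finitely many tiles. For each of these it names the rule to be applied next, along with a similarity transformation that maps the shape of that rule onto the tile. All regions obtained from $U$ in this way, at any depth, are called \emph{tiles}. We adopt the usual conventions: a tile is compact and is the closure of its interior; its subtiles have disjoint interiors, and their volumes add up to its own; and the maximum diameter of the tiles tends to zero with their depth. Nothing else is assumed about their shapes.

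A tiling is \emph{rectangular} if its tiles are axis-parallel boxes. It is \emph{uniform} if all tiles have the same shape and every rule produces the same number of tiles, of equal size. It is \emph{simple} if it has only one rule.

Boxes are closed, and two sets \emph{touch} if they have a point in common. Distances in Sections~\ref{sec:construction}, \ref{sec:optimal} and~\ref{sec:uniform} are measured in the maximum norm.

\subsection{Keeping parallel cuts apart}\label{sec:construction}
We build our tiling by repeatedly splitting boxes into \emph{slabs} with hyperplanes orthogonal to a coordinate axis. The common facet of two consecutive slabs is a \emph{cut}, and its \emph{direction} is the axis orthogonal to it. Thus a cut extends only across the box that is being split.

\begin{observation}\label{ob:count}
If a partition is obtained from a box by such splits, and a convex set $Q$ touches $n$ cuts, then $Q$ touches at most $n+1$ boxes of the partition.
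\end{observation}
\begin{proof}
When a box is split, the slabs that touch $Q$ are consecutive, and $Q$ touches the cuts between them. So the number of boxes that touch $Q$ grows by at most the number of new cuts that touch~$Q$.
\end{proof}

Hence it suffices to keep parallel cuts apart, so that a small query touches at most one cut in each direction. To this end we colour the boxes such that touching boxes have different colours, and we let the colour of a box decide where it is cut. The difficulty is that every split creates new boxes that need colours, while the number of colours must stay bounded. We deal with this by cutting out thin slabs that can all share one new colour, and by recycling colours after a while.

Let $W$ be the smallest positive integer such that
\begin{equation}\label{eq:W}
3^{W-1} > 6K, \qquad\mbox{where } K = (W+2)d+1.
\end{equation}
Then $W = O(\log d)$ and $K = O(d\log d)$. Put $\delta_k = 3^{-k}$ and $U = [0,3K]^d$. We construct partitions $\PP_0 = \{U\}, \PP_1, \PP_2, \ldots$, in rounds of $d$ steps. Step $t = (k-1)d+i$, with $k \geq 1$ and $1 \leq i \leq d$, belongs to round~$k$. It turns $\PP_{t-1}$ into $\PP_t$ by cuts in direction~$i$, whose positions are multiples of~$\delta_k$.

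\paragraph{Splitting.}
In step $t$ each box $B \in \PP_{t-1}$ gets a colour $\chi(B) \in \{0,\ldots,K-1\}$, as described below. The projection of $B$ on axis $i$ is a union of intervals $[n\delta_{k-1},(n+1)\delta_{k-1}]$ with $n \in \Integers$. For each of these intervals with $n \equiv \chi(B) \pmod K$, we cut $B$ at both ends of the middle third of the interval. The slab between these two cuts is called a \emph{spacer}; see Figure~\ref{fig:spacers}. If there is no such interval, $B$ is left as it is. Note that every cut has a spacer on one side.

Whatever the colours are, the resulting boxes have length at most $K\delta_{k-1} = 3K\delta_k$ in direction~$i$. Consequently:
\begin{equation}\label{eq:size}
\mbox{all sides of all boxes of $\PP_{kd}$ have length at most $3K\delta_k$} \qquad (k \geq 0).
\end{equation}
In particular, a box that is split contains at most three spacers, so it falls into $3$, $5$ or $7$ slabs.

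\begin{figure}
\centering
\begin{tikzpicture}[x=1.3cm,y=1.1cm]
\foreach \n in {0,3,6} \filldraw[fill=black!25] (\n+0.333,0) rectangle (\n+0.667,1);
\foreach \n in {1,5,8} \filldraw[fill=black!25] (\n+0.333,1) rectangle (\n+0.667,2);
\draw[very thick] (0,0) rectangle (9,2) (0,1) -- (9,1) (4,1) -- (4,2);
\node at (5,0.5) {colour 0};
\node at (2.8,1.5) {colour 1};
\node at (7,1.5) {colour 2};
\foreach \n in {0,...,9} \draw (\n,0) -- (\n,-0.12) node[below] {\small $\n$};
\end{tikzpicture}
\caption{One step applied to three boxes, drawn with $K=3$ and in units of $\delta_{k-1}$. The spacers are shaded. Since touching boxes have different colours, the spacers are disjoint.}
\label{fig:spacers}
\end{figure}

\paragraph{Colouring.}
At the start of step $t$, the \emph{age} of a cut or spacer made in step $s$ is $t-s$. We call it \emph{recent} if its age is at most $Wd$, and \emph{old} otherwise. A cut \emph{bounds} a box if it contains one of the facets of the box. The colour of $B \in \PP_{t-1}$ is chosen as follows.
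\begin{itemize}
\item[(A)] If $B$ lies in a recent spacer, its colour is the age of the youngest spacer that contains it.
\item[(B)] Otherwise, if $B$ is bounded by an old cut, we take the youngest old cut that bounds $B$ (in case of a tie, the one with the lower coordinate). The colour of $B$ consists of the direction of this cut and the side of it on which $B$ lies.
\item[(C)] All remaining boxes get one further colour.
\end{itemize}
These are $Wd + 2d + 1 = K$ different colours, which we number $0,\ldots,K-1$ once and for all.

\begin{lemma}\label{le:apart}
For every $t \geq 1$:
\begin{itemize}
\item[(i)] distinct boxes of $\PP_{t-1}$ that touch get different colours in step $t$;
\item[(ii)] the spacers made in step $t$ are pairwise disjoint;
\item[(iii)] distinct parallel cuts made in steps $1,\ldots,t$ are disjoint.
\end{itemize}
\end{lemma}
\begin{proof}
We use induction on $t$. Let $t = (k-1)d+i$ as above.

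Part (i). Let $B$ and $B'$ be distinct boxes of $\PP_{t-1}$ that touch, and suppose that they have the same colour. Let $s < t$ be the step that separated them: they lie in the same box of $\PP_{s-1}$, but in different slabs of that box. These slabs touch, so they are consecutive. The cut $\gamma$ between them bounds both $B$ and $B'$, and one of the two slabs is a spacer.

First suppose that the common colour is an age $a$, assigned by~(A). Then both boxes lie in spacers made in step $t-a$. By (ii) for that step, this is one and the same spacer, so $s > t-a$. But one of the boxes lies in a spacer made in step $s$, which is younger. This contradicts~(A).

Now suppose that (A) does not apply. Then the spacers of step $s$ are old, and so is $\gamma$. Hence both boxes are coloured by~(B), using old cuts $\beta$ and $\beta'$ that were made in step $s$ or later. Since the colours agree, $\beta$ and $\beta'$ are parallel. Old cuts stem from round $k-W$ or earlier, so the coordinates of their corners are multiples of $\delta_{k-W}$. If $\beta \neq \beta'$, they are disjoint by (iii) for step $t-1$, and by Equation~\ref{eq:W} their distance is at least
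\[
\delta_{k-W} = 3^{W-1}\delta_{k-1} > 6K\delta_{k-1}.
\]
This is impossible: both cuts touch $B \cup B'$, which has diameter at most $6K\delta_{k-1}$ by Equation~\ref{eq:size}. So $\beta = \beta'$. Since the colours agree, $B$ and $B'$ lie on the same side of this cut, and hence in the same one of the two slabs that it separated when it was made. That slab was made in step $s$ or later, which contradicts the choice of~$s$.

Part (ii). Spacers in disjoint boxes are disjoint. Two spacers in the same box come from different values of~$n$. By~(i), so do two spacers in distinct boxes that touch. In both cases their projections on axis $i$ are middle thirds of different intervals, and these are disjoint.

Part (iii). The cuts of step $t$ are the facets in direction $i$ of the spacers of step $t$, so they are pairwise disjoint by~(ii). Their positions are not multiples of $\delta_{k-1}$, while the positions of all earlier cuts in direction $i$ are.
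\end{proof}

\subsection{An optimal rectangular tiling}\label{sec:optimal}
The colour of a box was defined without looking at its neighbours, and only a bounded part of its history matters. This gives us a finite set of rules.

\begin{lemma}\label{le:finite}
The boxes of $\PP_0, \PP_1, \ldots$ are the tiles of a recursive tiling in which every rule splits a box into $3$, $5$ or $7$ slabs.
\end{lemma}
\begin{proof}
Let the \emph{state} of a box $B$ at the start of a step in round $k$ consist of:
\begin{itemize}
\item the direction of the step;
\item the side lengths of $B$ in units of $\delta_k$, which are integers between $1$ and $9K$;
\item the coordinates of the lowest corner of $B$ in units of $\delta_k$, modulo $3K$;
\item the age of the youngest recent spacer that contains $B$, if there is one;
\item for each facet of $B$, whether it lies on the boundary of $U$, in an old cut, or in a recent cut, and in the last case the age of that cut;
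\item the order by age, with ties, of the cuts that bound $B$.
\end{itemize}
There are finitely many states, and boxes with the same state are scaled translates of each other. The state of $B$ determines its colour, and hence the positions of the new cuts relative to~$B$. It also determines the states of the resulting boxes at the start of the next step: the new facets are the youngest, all other ages go up by one, and at the start of a new round the lengths and residues are multiplied by three.

By Equation~\ref{eq:size} every box is split sooner or later. For each state that occurs we make one rule. It follows a box with that state up to the first step in which it is split, and lists the resulting slabs with their states.
\end{proof}

\begin{theorem}\label{th:main}
For every $d \geq 2$ there is a rectangular recursive tiling of the $d$-dimensional cube with Arrwwid number $d+1$. Any axis-parallel cube of side $r$ is covered by at most $d+1$ tiles with sides at most $9Kr$, so the cover ratio is at most $(d+1)(9K)^d = (O(d\log d))^d$.
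\end{theorem}
\begin{proof}
Take the tiling of Lemma~\ref{le:finite}, and let $Q \subseteq U$ be a cube of side~$r$. If $r \geq 1$ we cover $Q$ with $U$ itself. Otherwise choose $k \geq 0$ with $\delta_{k+1} \leq r < \delta_k$. The corners of the cuts from the first $k$ rounds have coordinates that are multiples of~$\delta_k$. By Lemma~\ref{le:apart}(iii), any two parallel cuts among them are therefore at distance at least~$\delta_k$. So $Q$ touches at most $d$ of these cuts, and by Observation~\ref{ob:count} it touches at most $d+1$ boxes of $\PP_{kd}$. By Equation~\ref{eq:size} their sides are at most $3K\delta_k \leq 9Kr$.

To cover a ball, we cover its bounding cube. Thus the Arrwwid number is at most $d+1$, and Theorem~\ref{th:lb} below shows that it cannot be less.
\end{proof}

\section{Space-filling curves}

\subsection{Defining space-filling curves}\label{sec:defcurves}
A \emph{space-filling curve} is a recursive tiling in which each rule also orders its tiles; a rule may be applied in reverse. We assign to every tile $T$ a closed interval $I(T)$ of length $\vol(T)$. We start with $I(U) = [0,\vol(U)]$, and divide each interval $I(T)$ among the subtiles of $T$ in their order. For $x<y$, the \emph{fragment} $U[x,y]$ is the closure of the union of all tiles $T$ with $I(T) \subseteq [x,y]$. It has volume $y-x$, and $U[x,y] \cup U[y,z] = U[x,z]$. Every tile is a fragment, so the Arrwwid number of a curve is at most that of its tiling.

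The first subtile of a tile, the first subtile of that subtile, and so on, shrink to a point: the \emph{entry point} of the tile. The \emph{exit point} is obtained in the same way from the last subtiles. The curve is \emph{continuous} if the exit point of a tile always equals the entry point of a tile that directly follows it. Otherwise it \emph{jumps}.

\begin{observation}\label{ob:overlap}
If $U[x,y]$ contains an interior point of a tile $S$, then $[x,y]$ and $I(S)$ overlap in an interval of positive length.
\end{observation}
\begin{proof}
The interior of $S$ meets some tile $T$ with $I(T) \subseteq [x,y]$, and hence it meets the interior of~$T$. So one of $S$ and $T$ descends from the other, and their intervals are nested.
\end{proof}

\subsection{A continuous rectangular curve}
Because our rules produce odd numbers of slabs, we can traverse them from corner to opposite corner, as in Peano's curve~\cite{Peano}.

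\begin{theorem}\label{th:curve}
The tiling of Theorem~\ref{th:main} underlies a continuous space-filling curve with Arrwwid number $d+1$, in which consecutive tiles always share a $(d-1)$-dimensional part of their boundaries.
\end{theorem}
\begin{proof}
We mark a \emph{start corner} in every tile and call the opposite corner its \emph{end corner}. For $U$ the choice is arbitrary. When a tile with start corner $e$ and end corner $e'$ is split in direction $i$, we order the slabs from $e$ towards~$e'$. The first slab has start corner $e$, and each subsequent slab starts at the end corner of its predecessor. Across each slab, every coordinate other than the $i$-th switches between its two extreme values. The number of slabs is odd, so the last slab ends at~$e'$. Adding the start corner to the state keeps the number of rules finite.

The start and end corners of a tile are now its entry and exit points. Two consecutive tiles descend from two consecutive slabs of some split, and both have the corner where these slabs connect as a corner. So the curve is continuous, and the two tiles share the part of the cut near that corner. The Arrwwid number follows from Theorems~\ref{th:main} and~\ref{th:lb}.
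\end{proof}

\subsection{A lower bound on the Arrwwid number}
We use Lebesgue's covering theorem~\cite[Theorem IV 2]{HW}: \emph{if finitely many closed sets cover a $d$-dimensional cube and none of them meets two opposite facets, then some point of the cube lies in at least $d+1$ of the sets.} Applying this to the tiles is not enough, since tiles that meet in a point may be consecutive on the curve. We therefore regroup the tiles, such that the curve can only pass continuously from one group to the next in a point where no third group is present.

\begin{theorem}\label{th:lb}
Every space-filling curve in $d \geq 2$ dimensions, and hence every recursive tiling, has Arrwwid number at least $d+1$.
\end{theorem}
\begin{proof}
Fix a cube $R$ in the interior of~$U$. Let $T_1,\ldots,T_n$ be the tiles of some depth, in order, where the depth is so large that their diameters are less than half the side of~$R$. The interior of $T_j$ contains two tiles of equal depth; let $S_j$ be the later of the two. Divide $T_j$ into the fragment $T_j^-$ that precedes $S_j$ and the fragment $T_j^+$ that begins with~$S_j$. In the sequence $T_1^-,T_1^+,\ldots,T_n^-,T_n^+$, merge $T_j^+$ with $T_{j+1}^-$ whenever the exit point of $T_j$ is the entry point of $T_{j+1}$. We call the resulting fragments \emph{pieces}.

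Each piece is a finite union of tiles, and its diameter is less than the side of~$R$. By Lebesgue's theorem some point $p \in R$ lies in $d+1$ pieces, say $F_0,\ldots,F_d$, in order. In each $F_i$ choose an infinite descending sequence of tiles that contain~$p$. Their intervals shrink to a number $t_i$, and $t_0 \leq \cdots \leq t_d$.

We claim that these numbers are distinct. Suppose that $t_i = t_{i+1}$. Then $F_i$ and $F_{i+1}$ are consecutive pieces, and $t_i$ is the common end of their intervals. So $p$ is both the exit point of the last tile of $F_i$ and the entry point of the first tile of $F_{i+1}$. The transition between the two pieces cannot be the one from some $T_j$ to $T_{j+1}$, for then we would have merged them. So it is the transition from some $T_j^-$ to $T_j^+$, and $p \in S_j$. But then $p$ lies in the interior of $T_j$, and therefore in at most two pieces. Since $d+1 \geq 3$, this is a contradiction.

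Let $g>0$ be the smallest difference $t_{i+1}-t_i$. Consider a ball or cube $Q$ centred at $p$, and $d$ fragments that cover it. All but finitely many tiles of the sequence chosen in $F_i$ lie in~$Q$. By Observation~\ref{ob:overlap}, the interval of each such tile meets the interval of one of the $d$ fragments. Since the latter intervals are closed, one of them contains~$t_i$. This holds for each of the $d+1$ values of $i$, so the interval of some fragment contains two of the numbers $t_i$, and that fragment has volume at least~$g$. As $Q$ can be arbitrarily small while $g$ is fixed, $d$ fragments do not suffice for any cover ratio.
\end{proof}

\subsection{A lower bound on the cover ratio}\label{sec:ratio}
We now show that a large cover ratio is unavoidable. The averaging argument is that of Vander Woude et al.~\cite{Rounding2} for partitions; we only need to extract a suitable partition from the curve. It relies on the Brunn--Minkowski inequality~\cite{Gardner}, in the following form: if $G \subset \Reals^d$ is compact and non-empty and $C$ is an open cube of side $r$, then $\vol(G+C) \geq (\vol(G)^{1/d}+r)^d$.

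\begin{theorem}\label{th:ratio}
Suppose that every axis-parallel cube $Q \subseteq U$ can be covered by at most $a$ fragments of a space-filling curve with total volume at most $c \cdot \vol(Q)$. Then $c \geq ((2a)^{1/d}-1)^{-d}$. In particular, for $a = d+1$ we have $c^{1/d} \geq (1-o(1))\,d/\ln d$.
\end{theorem}
\begin{proof}
Fix an axis-parallel cube $R \subseteq U$ of side $L$, and let $0<r<L/2$. Divide the curve into consecutive fragments $F_1,F_2,\ldots$ of volume $cr^d$, where the last may be smaller. Any fragment of volume at most $cr^d$ lies in the union of two of these. So any open axis-parallel cube of side $r$ in $R$ is covered by at most $2a$ of the~$F_j$. It meets no others: if it meets $F_j$, it contains an interior point of a tile of $F_j$, and by Observation~\ref{ob:overlap} that point lies in no other $F_l$.

Let $R'$ be the cube of side $L-2r$ concentric with $R$, let $G_j = F_j \cap R'$, and let $C = (-r/2,r/2)^d$. If $x \in G_j + C$, then the cube $x+C$ lies in $R$ and meets~$F_j$. Hence the sets $G_j+C$ lie in $R$ and cover no point more than $2a$ times. Since $\vol(G_j) \leq cr^d$, the Brunn--Minkowski inequality gives $\vol(G_j+C) \geq (1+c^{-1/d})^d\,\vol(G_j)$. Summing over $j$ we get
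\[
(1+c^{-1/d})^d (L-2r)^d \leq 2aL^d.
\]
The theorem follows by letting $r$ tend to zero.
\end{proof}

\section{Uniform rectangular tilings}\label{sec:uniform}
In a uniform tiling we cannot put cuts wherever we like, because only $d$ side lengths are available and each tile must use each of them once. We will no longer prevent parallel cuts from touching. Instead we make sure that few of them pass through any one point. In this section $d \geq 3$.

\subsection{Cutting a brick into bricks}
Let $p_1,\ldots,p_d$ be the first $d$ primes and let $M$ be their product, so that $\ln M = O(d\log d)$. A \emph{brick} is a box with sides $1/p_1,\ldots,1/p_d$, in any order. We start with $U = [0,1/p_1] \times \cdots \times [0,1/p_d]$ and work in rounds again. \emph{In round $k$ we measure all lengths and coordinates in units of $M^{-k}$.} At the start of a round, each tile has integer coordinates and sides $M/p_1,\ldots,M/p_d$ in some order. These sides lie between $2$ and $M/2$. The round divides each tile into bricks whose coordinates are multiples of $1/M$, so that the same description applies at the start of the next round.

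A round consists of steps $q = d, d-1,\ldots,1$, where step $q$ makes cuts in direction~$q$. At the start of step $q$, the sides of a box $B$ in directions $q+1,\ldots,d$ are the reciprocals of $d-q$ distinct primes from our list. Let $A(B)$ be the set of the $q$ remaining primes. The projection of $B$ on axis $q$ still has integer end points; let $L \geq 2$ be its length.

If $q \geq 2$, we choose an ordered pair $(u,v)$ of distinct primes from $A(B)$ and split $B$ into
\begin{center}
one slab of thickness $1/u$, then $(L-1)v$ slabs of thickness $1/v$,\\ and then $u-1$ slabs of thickness $1/u$.
\end{center}
These thicknesses add up to~$L$. If $q=1$ and $A(B) = \{u\}$, we split $B$ into $Lu$ slabs of thickness $1/u$. At the end of the round all boxes are bricks, and by volume each tile contains exactly $M^d$ of them.

\begin{observation}\label{ob:denominator}
For $q \geq 2$, the position of every cut made with the pair $(u,v)$ is a fraction whose denominator, in lowest terms, is $u$ or~$uv$. In particular it is not an integer.
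\end{observation}
Indeed, modulo $1$ the positions are $1/u + j/v$ with $j \in \Integers$, and $j/u$ with $0<j<u$.

\subsection{Spreading the cuts}
It remains to choose the pairs. For $q=2$ we always put the smaller prime first. For $q \geq 3$ a random choice works well. However, to end up with finitely many rules, we must make the choices locally.

For this we use $d+1$ diagonally shifted grids, as in Chan~\cite{Chan}. Let $\Lambda = (d+1)M$. For $j = 0,\ldots,d$, let $\Gamma_j$ be the grid formed by the hyperplanes $x_i \equiv jM \pmod \Lambda$, for $i = 1,\ldots,d$. The projection of a box on any axis contains at most one multiple of $M$, so the box touches hyperplanes of at most $d$ grids. Hence it lies in an open cell of some $\Gamma_j$. In each step we assign every box to such a cell, taking $j$ as small as possible. The boxes assigned to the same cell form a \emph{group}. The boxes that contain a given point belong to at most $d+1$ groups, one for each grid.

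Let $Z = (2M\Lambda)^d$ and $\eta = 1/\ln d$.

\begin{lemma}\label{le:spread}
In any step $q \geq 3$, the pairs for the boxes of a group can be chosen such that the following holds for every point~$x$. If $x$ lies in $n$ boxes of the group, then at most $(1+\eta)(n/q + \eta^{-1}\ln Z)$ of them get a cut that contains~$x$.
\end{lemma}
\begin{proof}
All boxes and all possible cuts have coordinates that are multiples of $1/M$. So we only need to consider points $x$ in the open cell of the group whose coordinates are multiples of $1/(2M)$. There are fewer than $Z$ of these.

Choose the pairs independently and uniformly at random. Fix $x$ and a box that contains it. By Observation~\ref{ob:denominator} there are two ways in which the box can get a cut through~$x$. If the denominator of $x_q$ is a prime, that prime must be chosen as $u$, which has probability at most $1/q$. If the denominator is a product of two primes, both must be chosen, which has probability at most $2/(q(q-1)) \leq 1/q$.

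Let $X$ be the number of boxes of the group that get a cut through~$x$. The expectation of $(1+\eta)^X$ is at most $(1+\eta/q)^n \leq e^{\eta n/q}$. By Markov's inequality, $(1+\eta)^X \geq Ze^{\eta n/q}$ has probability at most $1/Z$. So for some choice of the pairs we have $X\ln(1+\eta) < \eta n/q + \ln Z$ for all points $x$ simultaneously. Now use $\ln(1+\eta) \geq \eta/(1+\eta)$.
\end{proof}

In each group we sort the boxes lexicographically by their lowest corners, and take the lexicographically first sequence of pairs that satisfies Lemma~\ref{le:spread}. This completes the construction. Note that it commutes with translations by vectors in $\Lambda\Integers^d$.

To obtain the rules we label tiles by their surroundings, as is done with collared tiles in the theory of substitution tilings~\cite{AP}.

\begin{lemma}\label{le:uniformfinite}
The tiles at the ends of the rounds form a uniform recursive tiling.
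\end{lemma}
\begin{proof}
Let $\rho = 2d\Lambda$. The \emph{neighbourhood} of a tile $T$ at the start of a round consists of all current tiles within distance $\rho$ of $T$, with $T$ marked. Two tiles, possibly from different rounds, have the same \emph{state} if their neighbourhoods, each in the units of its own round, differ by a translation in $\Lambda\Integers^d$. The coordinates are integers and the sides are bounded, so there are finitely many states.

How a box is split in a step depends only on its group, which lies in a cell of diameter~$\Lambda$. So the boxes that touch a set $Y$ after a step are determined by the boxes within distance $\Lambda$ of $Y$ before that step. A round has $d$ steps. Hence the neighbourhood of $T$ determines all bricks within distance $\rho - d\Lambda = \rho/2$ of $T$ at the end of the round. These include the subtiles of $T$ and their neighbourhoods for the next round, which have radius $\rho/M \leq \rho/2$ in the present units. Moreover, a translation in $\Lambda\Integers^d$ is still in $\Lambda\Integers^d$ when expressed in the units of the next round. So the state of $T$ determines its subdivision and the states of its subtiles. We take one rule for each state that occurs. Every rule divides a scaled brick into $M^d$ congruent smaller copies.
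\end{proof}

\subsection{A polynomial bound}
\begin{theorem}\label{th:uniform}
For every $d \geq 3$ there is a uniform rectangular recursive tiling in $d$ dimensions with Arrwwid number $O(d^5\log^2 d)$.
\end{theorem}
\begin{proof}
Take the tiling of Lemma~\ref{le:uniformfinite}. Fix $k$ and a point $x \in U$. We bound the number of tiles that contain $x$ after round~$k$.

First assume that $x$ lies on no cut in direction $1$ or $2$ from the first $k$ rounds. We follow the number $N$ of boxes that contain $x$, which is initially one. In each step, $N$ grows by the number of boxes that get a cut through~$x$. For each direction $q \geq 3$ there is at most one round in which this number is positive. Indeed, in such a round $x_q$ is a multiple of $1/M$ but not an integer, so $x_q$ is an integer in the units of all later rounds, and Observation~\ref{ob:denominator} applies. In that one round, Lemma~\ref{le:spread}, summed over at most $d+1$ groups, shows that step $q$ raises $N$ to at most
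\[
\Big(1+\frac{1+\eta}{q}\Big)N + D, \qquad\mbox{where } D = (d+1)(1+\ln d)\ln Z.
\]
In whatever order the directions occur, we end with
\[
N \leq \big(1+(d-2)D\big)\prod_{q=3}^d\Big(1+\frac{1+\eta}{q}\Big) \leq dD \cdot d^{1+\eta} = e\,d^2D.
\]

Now let $x$ be arbitrary, and consider the four points obtained by changing each of its first two coordinates by $\pm\varepsilon$. For sufficiently small $\varepsilon>0$, these points lie on no cut in direction $1$ or $2$ from the first $k$ rounds, and every tile that contains $x$ after round $k$ contains one of them. So $x$ lies in at most $4e\,d^2D$ such tiles. Since $\ln Z = O(d^2\log d)$, this is $O(d^5\log^2 d)$.

Finally, return to the original units and let $Q \subseteq U$ be a cube of side~$r$. If $r \geq 1/M$ we cover $Q$ with~$U$. Otherwise choose $k \geq 0$ with $M^{-k-2} \leq r < M^{-k-1}$. After round $k$, all tiles have sides at most $M^{-k} \leq M^2r$, and their coordinates are multiples of $M^{-k-1}$. The projection of $Q$ on any axis contains at most one such multiple. Choose $x \in Q$ such that it has this multiple as its coordinate on each axis where there is one. Then every tile of round $k$ that touches $Q$ contains~$x$. So $Q$ is covered by at most $4e\,d^2D$ tiles, each of volume at most $M^{2d}\,\vol(Q)$. A ball is again covered through its bounding cube.
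\end{proof}

\section{Discussion and conclusions}

\paragraph{Optimal tilings and curves.}
In every dimension $d \geq 2$, the lowest possible Arrwwid number is $d+1$, both for tilings and for curves, and both for arbitrary shapes and for rectangular blocks. So neither fractal boundaries, nor jumps, nor a clever order can improve on a hierarchy of axis-parallel splits.

\paragraph{Uniform versus non-uniform tilings.}
The main question that remains is whether a uniform rectangular tiling can have Arrwwid number $d+1$ for $d \geq 3$. Theorem~\ref{th:uniform} rules out an exponential lower bound, but it improves on the earlier constructions only for large~$d$. In particular, it does not improve on six for uniform tilings in three dimensions. A better choice of the pairs will not be enough: in the last step of a round each box has only one thickness left, and all boxes are cut at the integer positions. Also, both of our tilings have many rules. We have no improvement for simple tilings.

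\paragraph{Cover ratios.}
For $d+1$ tiles or fragments, Theorems~\ref{th:main} and~\ref{th:ratio} place the $d$-th root of the optimal cover ratio between $\Omega(d/\log d)$ and $O(d\log d)$. The logarithm in the upper bound is the number of rounds for which a spacer keeps a colour of its own. Regular cube tilings have cover ratio $2^{O(d)}$, and Haverkort~\cite{Haverkort} suspected that reducing the Arrwwid number would cost an exponential factor in the cover ratio. Theorem~\ref{th:ratio} shows that the cost is even superexponential, for any curve whose Arrwwid number is polynomial in~$d$.

\paragraph{Practical use.}
The rules of the optimal tiling need not be stored. To locate a point we maintain the state from Lemma~\ref{le:finite}, which consists of $O(d)$ small integers, and compare one coordinate to at most six cuts in each step. Whether the saving in seeks can outweigh the extra scanning depends on the dimension and the data, and we have not tested this.

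\end{document}
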